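\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\newcommand{\p}{{\mathbb P}}
\newcommand{\ideal}{{\mathcal I}}
\newcommand{\an}{{\mathcal O}}

\begin{document}

\title{Smooth threefolds of $\p^5$ with no apparent quadruple points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $4$-secant lines to a smooth threefold $X\subset\p^5$ are shown
to fill up $\p^5$ unless $X$ lies on a cubic hypersurface. This
answers a question studied by Kwak and Mezzetti, and it classifies the
smooth threefolds of $\p^5$ with no apparent quadruple points.
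Together with theorems of Aure and Ran, it yields the following. If
$X\subset\p^{n+2}$ is smooth of dimension $n\geq 2$ and $k\leq n$,
then the forms of degree $k$ vanishing on $X$ cut out exactly the
union of $X$ and its $(k+1)$-secant lines, the quintic elliptic scroll
being the only exception.
\end{abstract}

\section{Introduction}

Let $X\subset\p^{n+2}$ be a smooth irreducible complex projective
variety of dimension $n\geq 2$. A dimension count predicts that a
general point of $\p^{n+2}$ lies on a $(k+1)$-secant line to $X$
whenever $k\leq n$. B\'ezout's theorem provides an obstruction, since
a hypersurface of degree $k$ through $X$ contains all these lines. For
complete intersections there is no other obstruction. Hartshorne's
conjecture \cite{hart} and Zak's theorem on linear normality
\cite{zak} lead one to ask whether the same holds for every $X$.

For surfaces the problem goes back to Severi \cite{severi}. It was
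solved by Aure \cite{aure}: if the trisecant lines to a smooth surface
of $\p^4$ do not fill up the space, then the surface lies on a quadric
or it is a quintic elliptic scroll. For $n\geq 4$ the variety $X$ is
subcanonical by the Barth-Larsen theorems, and the problem is settled
by the work of Ran \cite{ran}, in which the number of multisecant
lines is expressed as a product of Chern classes. For $n=3$ and $k=2$
it was solved by Kwak \cite{kwak}. Sierra \cite{sierra} gave another
proof, based on his classification of $n$-folds of $\p^{2n-1}$
containing a family of very degenerate divisors.

The remaining case is $n=k=3$, that of threefolds of $\p^5$ with
\emph{no apparent quadruple points}. Such a threefold need not be
subcanonical, so Ran's argument does not apply. Kwak \cite{kwak}
computed the number of apparent quadruple points and proved that a
threefold having none, and lying on no cubic, satisfies
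$H^2(\an_X)\neq 0$ or $H^1(\an_X(1))\neq 0$. Mezzetti
\cite{mezzetti} proved that a hypersurface swept out by a
$4$-dimensional component of the family of $4$-secant lines either is
a cubic or contains a $2$-dimensional family of planes meeting $X$ in
curves. Sierra \cite{sierra} showed that the $4$-secant lines to a
counterexample would form a family of dimension exactly four. Whether
counterexamples exist was left open (see the Question in
\cite{mezzetti}, \S 3, and \cite{sierra}, \S 4). We prove that they
do not. In fact, the conclusion holds for every centre of projection.

\bigskip

\noindent{\bf Theorem \ref{main}}\hspace{0.2cm} Let $X\subset\p^5$ be
a smooth threefold and let $p\in\p^5\setminus X$. Then exactly one of
the following holds:
\begin{itemize}
\item[(i)] some $4$-secant line to $X$ passes through $p$;
\item[(ii)] some cubic hypersurface contains $X$ and does not contain
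$p$.
\end{itemize}
In particular, $X$ has no apparent quadruple points if and only if
$H^0(\ideal_X(3))\neq 0$.

\bigskip

Unlike \cite{severi}, \cite{mezzetti} and \cite{sierra}, we do not
study the variety swept out by the multisecant lines. Following
Lazarsfeld \cite{laz} and Kwak \cite{kw}, \cite{kwak}, we attach to a
projection without quadruple points a rank-$3$ vector bundle $F$ on
$\p^4$. It is $0$-regular unless $X$ lies on a quadric, and the
obstruction to the existence of the cubic belongs to $H^1(F^*)$. This
group would vanish by Le Potier's theorem if $F$ were ample, but it
can be non-zero for a $0$-regular bundle.

The new ingredient is Theorem \ref{bundle}, which states that
$H^1(F^*)=0$ unless $F$ has the Chern classes of the Tango bundle. To
prove it, we form the extension $G$ of $F$ by $\an_{\p^4}$ defined by
a non-zero class in $H^1(F^*)$. The sections of $G$ having a zero form
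a hypersurface. A tangency argument in the spirit of Terracini's Lemma
and of \cite{zak} shows that a general such section vanishes along a
plane curve, and these curves sweep out smooth surfaces of $\p^4$. We
then show that the curves are lines, which determines the Chern
classes. Finally, the Hodge index theorem shows that these Chern
classes do not come from a smooth threefold.

In the last section we deduce the classification of threefolds with no
apparent quadruple points (Corollary \ref{classification}) and the
description of the multisecant loci in every dimension (Theorem
\ref{alldim}). No claim is made in codimension greater than two.

\section{Preliminaries}

Throughout, $X\subset\p^{n+2}$ is a smooth irreducible complex
projective variety of dimension $n\geq 2$. The hyperplane class and
the canonical class of an embedded manifold are denoted by $H$ and
$K$. Chern classes of bundles on projective spaces are identified with
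integers, and $\p(W)$ is the space of lines in a vector space $W$.

\begin{defn}
A line $L$ is \emph{$k$-secant} to $X$ if $L\subset X$ or $L\cap X$
has length at least $k$. These lines form a closed subset of the
Grassmannian, so their union $S_k(X)$ is closed. We denote by $B_k(X)$
the set of common zeros of $H^0(\ideal_X(k))$; thus $B_k(X)=\p^{n+2}$
if $H^0(\ideal_X(k))=0$. A threefold $X\subset\p^5$ has \emph{no
apparent quadruple points} if $S_4(X)\neq\p^5$.
\end{defn}

By B\'ezout's theorem,
\begin{equation}\label{bezout}
X\cup S_{k+1}(X)\subset B_k(X).
\end{equation}

We use the following known results. The first is due to Barth
\cite{barth}, Larsen \cite{larsen} and Zak (\cite{zak} II, Cor.
2.17).

\begin{thm}[Barth, Larsen, Zak]\label{blz}
If $n\geq 3$, then $H^1(\an_X)=0$ and $H^1(\ideal_X(1))=0$. If $n\geq
4$, then $\operatorname{Pic}(X)$ is generated by $H$.
\end{thm}

The second rests on work of Roth, Aure and Koelblen. We refer to
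\cite{dp}, Th. 4.1, Th. 4.2 and Prop. 5.1.

\begin{thm}\label{lowdegree}
\begin{itemize}
\item[(i)] Smooth surfaces of $\p^4$ lying on a quadric and smooth
threefolds of $\p^5$ lying on a hypersurface of degree at most $3$ are
arithmetically Cohen-Macaulay.
\item[(ii)] Let $S\subset\p^4$ be a smooth arithmetically
Cohen-Macaulay surface with $H^0(\ideal_S(3))\neq 0$. Then $S$ is
contained in a complete intersection $V$ of two hypersurfaces, one of
degree at most $3$, such that $\deg V-\deg S\leq 3$.
\end{itemize}
\end{thm}

We also need the double point formulas (see \cite{dp}, \S 4 and \S 5).
A smooth surface $S\subset\p^4$ of degree $d$ satisfies
\begin{equation}\label{dp2}
d^2-10d-5HK-2K^2+12\chi(\an_S)=0.
\end{equation}
A smooth threefold $X\subset\p^5$ of degree $d$ and sectional genus
$g$, with general hyperplane section $S$, satisfies
\begin{equation}\label{dp3}
K^3=-5d^2+d(2g+25)+24(g-1)-36\chi(\an_S)-24\chi(\an_X).
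\end{equation}

Recall that a vector bundle $F$ on a projective space is
\emph{$0$-regular} if $H^i(F(-i))=0$ for all $i>0$. In this case $F$
is globally generated, and both $F(1)$ and the restriction of $F$ to
any linear subspace are $0$-regular.

\subsection{The vector bundle of a projection}

The construction below is that of \cite{laz} and \cite{kw}. Let $k\geq
1$ and let $p\notin X\cup S_{k+1}(X)$. Choose coordinates
$t,x_0,\ldots,x_{n+1}$ such that $p=(1:0:\cdots:0)$, and let
$\pi:X\to\p^{n+1}$ be the projection from $p$. This is a finite
morphism whose fibres are subschemes of an affine line of length at
most $k$. Hence $1,t,\ldots,t^{k-1}$ generate $\pi_*\an_X$, and we get
an exact sequence
\begin{equation}\label{E}
0\to E\to\bigoplus_{i=0}^{k-1}\an_{\p^{n+1}}(-i)\to\pi_*\an_X\to 0.
\end{equation}
The sheaf $\pi_*\an_X$ is Cohen-Macaulay of codimension one, so $E$ is
a vector bundle of rank $k$.

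\begin{lem}\label{cohom}
With the above notations:
\begin{itemize}
\item[(i)] $H^i(E(j))\cong H^{i-1}(\an_X(j))$ for $2\leq i\leq n$ and
every $j$;
\item[(ii)] $H^i(E(j))\cong H^i(\ideal_X(j))$ for $i=0,1$ and $j\leq
k-1$;
\item[(iii)] if $H^1(E(k))=0$, then $p\notin B_k(X)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from the cohomology sequence of (\ref{E}). After
twisting by $\an(j)$, the sections of the middle term of (\ref{E}) are
the forms of degree $j$ on $\p^{n+2}$ having degree at most $k-1$ in
$t$, and the map to $H^0(\an_X(j))$ is the restriction. This gives
(ii). If $H^1(E(k))=0$, then $t^k=\sum_{i<k}a_i(x)t^i$ on $X$ for
suitable forms $a_i$. The difference of the two sides vanishes on $X$
and not at $p$.
\end{proof}

\begin{lem}\label{acm}
If $X$ is arithmetically Cohen-Macaulay and $1\leq k\leq n$, then
$B_k(X)=X\cup S_{k+1}(X)$.
\end{lem}

\begin{proof}
Let $p\notin X\cup S_{k+1}(X)$. By Lemma \ref{cohom} (i) and Serre
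duality, $H^i(E^*(j))=0$ for $1\leq i\leq n-1$ and every $j$. So the
module $\bigoplus_jH^0(E^*(j))$ has depth at least $n+1$ over a
polynomial ring in $n+2$ variables, and its projective dimension is at
most one. If it is not free, its minimal resolution is given by an
$(a+k)\times a$ matrix, $a\geq 1$, with entries in the irrelevant
ideal. The ideal of maximal minors has height at most $k+1\leq n+1$,
so the matrix drops rank at some point of $\p^{n+1}$. This is
impossible, as $E^*$ is locally free. Thus $E$ is a direct sum of line
bundles, and we conclude by Lemma \ref{cohom} (iii) and
(\ref{bezout}).
\end{proof}

Now let $n=k=3$ and put $F=E^*(-3)$. Dualizing (\ref{E}) and using
duality for the finite morphism $\pi$, we obtain
\begin{equation}\label{F}
0\to\an_{\p^4}(-1)\oplus\an_{\p^4}(-2)\oplus\an_{\p^4}(-3)\to
F\to\pi_*\omega_X(2)\to 0.
\end{equation}
The next observation comes from \cite{kw}.

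\begin{lem}[Kwak]\label{regular}
If $H^0(\ideal_X(2))=0$, then $F$ is $0$-regular.
\end{lem}

\begin{proof}
The group $H^i(F(-i))$ is dual to $H^{4-i}(E(i-2))$. For $i=1,2,3,4$,
Lemma \ref{cohom} identifies the latter with
$$H^2(\an_X(-1)),\qquad H^1(\an_X),\qquad H^1(\ideal_X(1)),\qquad
H^0(\ideal_X(2)).$$
They vanish by Kodaira's theorem, Theorem \ref{blz} and the
hypothesis.
\end{proof}

\section{Regular bundles on $\p^4$ and apparent quadruple points}

Most of this section is devoted to the following vanishing theorem, in
which $F$ is not assumed to come from a threefold.

\begin{thm}\label{bundle}
Let $F$ be a $0$-regular vector bundle of rank $3$ on $\p^4$, with
Chern classes $c_1,c_2,c_3$. If $H^1(F^*)\neq 0$, then
$(c_1,c_2,c_3)=(3,5,5)$.
\end{thm}

\begin{ex}[Tango]
The exception occurs. The Tango bundle \cite{tango} fits into an exact
sequence
$$0\to T_{\p^4}(-2)\to\an_{\p^4}^{\oplus 7}\to F\to 0.$$
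It is $0$-regular, and $H^1(F^*)\neq 0$ since
$h^0(\Omega_{\p^4}(2))=10$. Its pull-backs by finite endomorphisms of
$\p^4$ show that regularity cannot be weakened to global generation in
Theorem \ref{bundle}.
\end{ex}

Until Theorem \ref{bundle} is proved, $F$ denotes a $0$-regular bundle
of rank $3$ on $\p^4$ such that $H^1(F^*)\neq 0$.

\begin{lem}\label{c3}
We have $c_3>0$.
\end{lem}

\begin{proof}
Otherwise a general section of the globally generated bundle $F$ has
no zeros, and $F'=F/\an_{\p^4}$ is a globally generated bundle of rank
$2$. The map $H^1(F'^*)\to H^1(F^*)$ is surjective. The zero scheme
$S$ of a general section of $F'$ is empty or a smooth surface. Since
any two surfaces of $\p^4$ meet, $H^1(\ideal_S)=0$ in both cases. The
Koszul sequence $0\to\det F'^*\to F'^*\to\ideal_S\to 0$ now gives
$H^1(F'^*)=0$, a contradiction.
\end{proof}

\begin{nota}
Fix a non-split extension
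\begin{equation}\label{G}
0\to\an_{\p^4}\to G\to F\to 0.
\end{equation}
The rank-$4$ bundle $G$ is $0$-regular and has the same Chern classes
as $F$. Put $W=H^0(G)$, and let $e\in W$ be the nowhere vanishing
section given by (\ref{G}). Let $M$ be the kernel of the evaluation
map $W\otimes\an_{\p^4}\to G$. Its fibre $M_x\subset W$ is the space
of sections vanishing at $x$. For $0\neq\lambda\in W^*$, define
$$\Lambda_\lambda=\{x\in\p^4\mid\lambda(M_x)=0\}.$$
\end{nota}

\begin{lem}\label{linear}
We have $H^0(G^*)=0$. Each $\Lambda=\Lambda_\lambda$ is a proper
(possibly empty) linear subspace of $\p^4$, and there is a
decomposition $G|_\Lambda=\an_\Lambda\oplus G'$ such that every
element of $\ker\lambda$ restricts to a section of $G'$.
\end{lem}

\begin{proof}
Since $G$ is globally generated, a non-zero map $G\to\an_{\p^4}$ is
surjective. It kills $e$, because (\ref{G}) does not split. So it
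induces a surjection $F\to\an_{\p^4}$, contradicting Lemma \ref{c3}.
Thus $H^0(G^*)=0$.

We have $H^1(M)=0$ by construction, and $H^i(M(1-i))\cong
H^{i-1}(G(1-i))=0$ for $2\leq i\leq 4$. Hence $M(1)$ is $0$-regular,
and so globally generated. The image of $\lambda:M\to\an_{\p^4}$ is
therefore an ideal sheaf generated by linear forms, and its zero set
is $\Lambda$. This ideal is non-zero because $H^0(G^*)=0$.

Along $\Lambda$, the form $\lambda$ descends to a surjection
$G|_\Lambda\to\an_\Lambda$. It is split by any $w\in W$ with
$\lambda(w)=1$, and we take $G'$ to be its kernel.
\end{proof}

Consider the incidence variety
$$I=\{(x,[s])\in\p^4\times\p(W)\mid s(x)=0\}.$$
It is a projective bundle over $\p^4$, so it is smooth and irreducible
of dimension $\dim\p(W)$. Let $f:I\to\p(W)$ be the projection and let
$$Z=f(I)=\bigcup_{x\in\p^4}\p(M_x).$$
The fibre of $f$ over $[s]$ is the zero scheme of $s$. The following
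proposition is the main step.

\begin{prop}\label{key}
The variety $Z\subset\p(W)$ is a hypersurface of degree $\nu\geq 2$.
For a general $[s]\in Z$, let $\p(\ker\lambda)$ be the tangent
hyperplane to $Z$ at $[s]$ and let $C$ be the zero scheme of $s$. Then
$C$ is a smooth irreducible curve, $C\subset\Lambda_\lambda$ and
$\dim\Lambda_\lambda\leq 2$.
\end{prop}

\begin{proof}
We have $[e]\notin Z$. On the other hand, the image in $H^0(F)$ of any
$w\in W$ vanishes at some point, since $c_3>0$. Hence $w-ae$ vanishes
at that point for some scalar $a$. So every line through $[e]$ meets
$Z$, and $Z$ is a hypersurface. If $Z$ were a hyperplane
$\p(\ker\mu)$, we would get $\Lambda_\mu=\p^4$, contrary to Lemma
\ref{linear}. Thus $\nu\geq 2$.

By generic smoothness of $I\to Z$, the scheme $C$ is smooth of pure
dimension one. For $x\in C$, the linear space $\p(M_x)$ lies on $Z$
and passes through the smooth point $[s]$. It is therefore contained
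in the tangent hyperplane at $[s]$. This means that
$C\subset\Lambda_\lambda$.

Suppose that $\Lambda_\lambda=\p^3$. The rank-$3$ bundle $G'$ of Lemma
\ref{linear} has $c_3(G')=c_3>0$, so each of its sections has a zero.
Then $\p(\ker\lambda)\subset Z$, which is impossible since $Z$ is
irreducible of degree $\nu\geq 2$. Hence $\dim\Lambda_\lambda\leq 2$.
Being smooth and contained in a plane, $C$ is irreducible.
\end{proof}

From now on, $m\geq 1$ denotes the degree of the plane curve $C$.

\begin{lem}\label{surface}
We have $c_1=m+2$ and $c_3=\nu m$. Moreover, there exist a smooth
irreducible surface $\Sigma\subset\p^4$ of degree $c_2$ and a morphism
$\Sigma\to B$ onto a smooth curve, whose general fibre $C$ is as in
Proposition \ref{key}, such that
$$K_\Sigma\equiv(m-3)H+\nu C,$$
where $\equiv$ denotes numerical equivalence.
\end{lem}

\begin{proof}
Let $A\subset W$ be a general subspace of dimension $3$. By Bertini's
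theorem, $\Sigma=f^{-1}(\p(A))$ is smooth of pure dimension two, and
$Z\cap\p(A)$ is an integral plane curve of degree $\nu$. Let $B$ be
the normalization of this curve.

Since $G$ is globally generated, the locus where $A\otimes\an_{\p^4}\to
G$ has rank at most one is empty, its expected codimension being $6$.
Therefore $\Sigma\to\p^4$ is a closed embedding. In particular, any
two components of $\Sigma$ meet, so $\Sigma$ is irreducible. The map
$f$ induces the required morphism $\Sigma\to B$.

Let $D$ be the pull-back to $\Sigma$ of a line of $\p(A)$. Then
$D\equiv\nu C$. As $\Sigma\subset\p^4\times\p(A)$ is the zero scheme
of a regular section of $G\boxtimes\an_{\p(A)}(1)$, we get
$$H^2=c_2,\qquad HD=c_3,\qquad K_\Sigma=(c_1-5)H+D.$$
Hence $c_3=\nu m$. Finally $C^2=0$, so adjunction gives
$m(m-3)=K_\Sigma C=(c_1-5)m$, that is, $c_1=m+2$.
\end{proof}

\subsection{Case $m\geq 2$}

We show that this case does not occur. Here
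$\Lambda=\Lambda_\lambda$ is the plane spanned by $C$, and
$G|_\Lambda=\an_\Lambda\oplus G'$ as in Lemma \ref{linear}.

\begin{lem}\label{R}
If $m\geq 2$, there is an exact sequence of vector bundles
$$0\to\an_\Lambda(m)\to G'\to R(1)\to 0$$
such that $c_1(R)=0$, $R|_C\cong\an_C^{\oplus 2}$ and $H^1(R(j))=0$
for every $j\geq 0$.
\end{lem}

\begin{proof}
Since $\lambda(s)=0$, the restriction $s|_\Lambda$ is a section of
$G'$. Its zero scheme is exactly the divisor $C\subset\Lambda$.
Dividing by the equation of $C$, we obtain a subbundle
$\an_\Lambda(m)\subset G'$. Write the quotient as $R(1)$. Then
$c_1(R)=0$, because $c_1=m+2$.

As $C$ is the zero scheme of $s$ in $\p^4$, the differential of $s$
embeds
$$N_{C/\p^4}\cong\an_C(m)\oplus\an_C(1)^{\oplus 2}$$
as a subbundle of $G|_C$. There is no non-zero map
$N_{C/\p^4}\to\an_C$, so the image is $G'|_C$. This isomorphism takes
$N_{C/\Lambda}$ onto the restriction of the subbundle
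$\an_\Lambda(m)$. Hence $R(1)|_C\cong
N_{\Lambda/\p^4}|_C\cong\an_C(1)^{\oplus 2}$.

Finally, $G'$ is a direct summand of $G|_\Lambda$, so it is
$0$-regular. For $j\geq 0$ we thus have $H^1(G'(j-1))=0$ and
$H^2(\an_\Lambda(m+j-1))=0$, whence $H^1(R(j))=0$.
\end{proof}

\begin{prop}\label{m3}
The case $m\geq 3$ does not occur.
\end{prop}

\begin{proof}
The bundle $R$ has rank two and trivial determinant, so $R\cong R^*$.
If $m\geq 3$, Serre duality on $\Lambda=\p^2$ and Lemma \ref{R} give
$$H^1(R(-m))\cong H^1(R(m-3))^*=0.$$
So a trivialization of $R|_C$ lifts to a map $\an_\Lambda^{\oplus
2}\to R$. Its determinant is a non-zero constant, and hence $R$ is
trivial. Line bundles on $\p^2$ have no first cohomology, so
$$G|_\Lambda\cong\an_\Lambda\oplus\an_\Lambda(1)^{\oplus
2}\oplus\an_\Lambda(m).$$
By Horrocks' theorem, a vector bundle on a projective space which
splits into line bundles on some plane is itself split (\cite{oss} I,
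Th. 2.3.2). Therefore $\an_{\p^4}$ is a direct summand of $G$,
contradicting Lemma \ref{linear}.
\end{proof}

For $m\leq 2$ we apply the double point formula to $\Sigma$, as is
done for conic bundles in \cite{es} and for scrolls in
\cite{lanteri}. Regularity bounds the degree of $\Sigma$ in advance,
so the classification of these surfaces is not needed.

\begin{prop}\label{m2}
The case $m=2$ does not occur.
\end{prop}

\begin{proof}
Suppose that $m=2$. By Lemma \ref{R}, $c_2=5+c_2(R)$ and $H^1(R)=0$.
Riemann-Roch gives $0\leq\chi(R)=2-c_2(R)$. Hence $1\leq c_2\leq 7$.

On $\Sigma$ we have $K\equiv-H+\nu C$, so $HK=2\nu-c_2$ and
$K^2=c_2-4\nu$. Formula (\ref{dp2}) becomes
$$12\chi(\an_\Sigma)=2\nu+c_2(7-c_2).$$
The right-hand side is positive. Since $\Sigma$ is birationally ruled
over $B$, we have $\chi(\an_\Sigma)=1-g(B)$. Therefore $B\cong\p^1$
and $\chi(\an_\Sigma)=1$. As $\nu\geq 2$, the only solutions are
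$$(c_2,\nu)=(1,3),\ (6,3),\ (7,6).$$

A general hyperplane section $\Gamma$ of $\Sigma$ has degree $c_2$ and
genus $\nu+1$. It is a double cover of $B$, so it is hyperelliptic. In
particular it is not a plane curve, and $h^0(\an_\Gamma(1))\geq 4$.
But $\chi(\an_\Gamma(1))=c_2-\nu\leq 3$ in the three cases, so
$\an_\Gamma(1)$ is special. This is a contradiction, since a special
line bundle on a hyperelliptic curve is never very ample.
\end{proof}

\subsection{Case $m=1$}

\begin{prop}\label{m1}
If $m=1$, then $(c_1,c_2,c_3)=(3,5,5)$.
\end{prop}

\begin{proof}
By Lemma \ref{surface}, $c_1=3$, $c_3=\nu$ and $K\equiv-2H+\nu C$ on
$\Sigma$. So $HK=\nu-2c_2$ and $K^2=4c_2-4\nu$. A general hyperplane
section of $\Sigma$ maps isomorphically onto $B$. Thus
$2g(B)-2=\nu-c_2$ and $\chi(\an_\Sigma)=1-g(B)=(c_2-\nu)/2$. Formula
(\ref{dp2}) becomes
$$3\nu=c_2(c_2-2).$$
For a plane $\Pi\subset\p^4$ we have $H^1(F|_\Pi(-1))=0$ by
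regularity, so
$$0\leq\chi(F|_\Pi(-1))=\tfrac{1}{2}c_1(c_1+1)-c_2=6-c_2.$$
Since $\nu\geq 2$, the pair $(c_2,c_3)$ is $(5,5)$ or $(6,8)$. The
bundle $M^*$ is globally generated, and hence
$$0\leq c_3(M^*)=c_1^3-2c_1c_2+c_3=27-6c_2+c_3.$$
This excludes $(6,8)$.
\end{proof}

Propositions \ref{m3}, \ref{m2} and \ref{m1} prove Theorem
\ref{bundle}. We now return to threefolds.

\begin{prop}\label{notango}
Let $X\subset\p^5$ be a smooth threefold with $H^0(\ideal_X(2))=0$,
let $p\notin X\cup S_4(X)$, and let $F$ be the bundle in (\ref{F}).
Then $(c_1,c_2,c_3)\neq(3,5,5)$.
\end{prop}

\begin{proof}
Suppose that $(c_1,c_2,c_3)=(3,5,5)$. If $h$ is the hyperplane class
of $\p^4$, then
$$1+3h+5h^2+5h^3=\frac{1-2h}{(1-h)^5}\pmod{h^5}.$$
So $F$ has the same rank and Chern classes, and hence the same Hilbert
polynomial, as the virtual bundle $7\an-5\an(-1)+\an(-2)$. Put
$b(j)=\chi(\an_{\p^4}(j))$. From (\ref{F}) we get
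$$\chi(\omega_X(j+2))=7b(j)-6b(j-1)-b(j-3).$$
Let $S$ and $\Gamma$ be general surface and curve sections of $X$.
Taking successive differences and using adjunction, we obtain the
following values.
$$\begin{array}{c|rrrr}
j&0&1&2&3\\ \hline
\chi(\omega_X(j))&-1&0&7&29\\
\chi(\omega_S(j))&1&7&22&\\
\chi(\omega_\Gamma(j))&6&15&&
\end{array}$$
Thus $X$ has degree $9$ and sectional genus $7$, and
$\chi(\an_S)=\chi(\an_X)=1$. It follows that $HK_S=3$, and (\ref{dp2})
gives $K_S^2=-6$. By adjunction and (\ref{dp3}), the intersection
numbers on $X$ are
$$H^3=9,\qquad KH^2=-6,\qquad K^2H=-3,\qquad K^3=30.$$
For $L=K+2H$ they yield
$$LH^2=12,\qquad L^2H=9,\qquad L^3=12.$$
By (\ref{F}), the line bundle $\omega_X(2)$ is a quotient of $\pi^*F$,
which is globally generated by Lemma \ref{regular}. So a general
member of $|L|$ is a smooth surface, and it is irreducible because
$L^3>0$. The Hodge index theorem on this surface gives
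$(L^2H)^2\geq(L^3)(LH^2)$, that is, $81\geq 144$. This contradiction
proves the proposition.
\end{proof}

We can now prove the theorem stated in the Introduction.

\begin{thm}\label{main}
Let $X\subset\p^5$ be a smooth threefold and let $p\in\p^5\setminus
X$. Then exactly one of the following holds:
\begin{itemize}
\item[(i)] some $4$-secant line to $X$ passes through $p$;
\item[(ii)] some cubic hypersurface contains $X$ and does not contain
$p$.
\end{itemize}
In particular, $X$ has no apparent quadruple points if and only if
$H^0(\ideal_X(3))\neq 0$.
\end{thm}

\begin{proof}
The two cases exclude each other by (\ref{bezout}). Assume that (i)
fails. If $H^0(\ideal_X(2))\neq 0$, then (ii) follows from Theorem
\ref{lowdegree} (i) and Lemma \ref{acm}. Otherwise $F=E^*(-3)$ is
$0$-regular by Lemma \ref{regular}. Theorem \ref{bundle} and
Proposition \ref{notango} give $H^1(E(3))=H^1(F^*)=0$, and (ii)
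follows from Lemma \ref{cohom} (iii).
\end{proof}

\section{Multisecant lines in codimension two}

The first consequence of Theorem \ref{main} is the classification
asked for in \cite{sierra}.

\begin{cor}\label{classification}
For a smooth threefold $X\subset\p^5$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ has no apparent quadruple points;
\item[(ii)] $H^0(\ideal_X(3))\neq 0$;
\item[(iii)] $X$ is arithmetically Cohen-Macaulay, and there is a
complete intersection $V$ of two hypersurfaces, one of degree at most
$3$, such that either $X=V$ or $V$ links $X$ to a scheme of degree at
most $3$.
\end{itemize}
\end{cor}

\begin{proof}
Conditions (i) and (ii) are equivalent by Theorem \ref{main}, and
(iii) clearly implies (ii). Assume (ii). By Theorem \ref{lowdegree}
(i), $X$ is arithmetically Cohen-Macaulay. Hence so is a general
hyperplane section $S$, and every form vanishing on $S$ lifts to a
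form vanishing on $X$. Lifting the two forms given by Theorem
\ref{lowdegree} (ii), we obtain $V$.
\end{proof}

\begin{rem}
Threefolds with $S_4(X)\neq\p^5$ and $H^0(\ideal_X(3))=0$ are the
subject of \cite{kwak}, Prop. 4.9, and of the end of \cite{sierra},
\S 4, where the dimension of $S_4(X)$ is left undetermined. By Theorem
\ref{main} this class is empty.
\end{rem}

For $n\geq 4$ we use the two statements proved in \cite{ran}.

\begin{thm}[Ran]\label{ranthm}
Let $X\subset\p^{n+2}$ be a smooth $n$-dimensional subvariety of
degree $d$ with $\det N_{X/\p^{n+2}}\cong\an_X(a)$, and put
$P(j)=d-aj+j^2$.
\begin{itemize}
\item[(i)] If $k\leq n$ and $P(0)P(1)\cdots P(k)\neq 0$, then
$S_{k+1}(X)=\p^{n+2}$.
\item[(ii)] If $P(n)\leq 0$, that is, if $a\geq d/n+n$, then $X$ is a
complete intersection.
\end{itemize}
\end{thm}

Theorem \ref{main} supplies the case that was missing from the
following statement.

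\begin{thm}\label{alldim}
Let $X\subset\p^{n+2}$ be a smooth subvariety of dimension $n\geq 2$,
other than a quintic elliptic scroll in $\p^4$. Then
$$B_k(X)=X\cup S_{k+1}(X)\qquad\text{for }1\leq k\leq n.$$
In particular, the $(k+1)$-secant lines to $X$ fill up $\p^{n+2}$ if
and only if $X$ lies on no hypersurface of degree $k$.
\end{thm}

\begin{proof}
If $S_{k+1}(X)=\p^{n+2}$, the equality follows from (\ref{bezout}).
Assume $S_{k+1}(X)\neq\p^{n+2}$, so that also
$S_{n+1}(X)\neq\p^{n+2}$. By Lemma \ref{acm}, it suffices to prove
that $X$ is arithmetically Cohen-Macaulay.

If $n=2$, then $X$ lies on a quadric by Aure's theorem \cite{aure}. If
$n=3$, then $X$ lies on a cubic by Theorem \ref{main}. In both cases
Theorem \ref{lowdegree} (i) applies.

Let $n\geq 4$. By Theorem \ref{blz}, $X$ satisfies the hypothesis of
Theorem \ref{ranthm}, so $P$ has an integer root between $1$ and $k$.
The roots $j\leq j'$ of $P$ are then positive integers with $jj'=d$
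and $j\leq n$. If $j'=1$, then $X$ is linear. Otherwise put
$r=\max\{j,2\}$. Then $r\leq n$ and $j\leq r\leq j'$, so $P(r)\leq 0$.
A general $r$-dimensional linear section of $X$ has the same
polynomial $P$, and it is a complete intersection by Theorem
\ref{ranthm} (ii). Hence $X$ is a complete intersection as well.
\end{proof}

\begin{rem}
Neither restriction in Theorem \ref{alldim} can be dropped. The
quintic elliptic scroll lies on no quadric, and its trisecant lines do
not fill up $\p^4$. For $k\geq n+1$ one always has
$S_{k+1}(X)\neq\p^{n+2}$ by \cite{ran2}, whereas a complete
intersection of two hypersurfaces of degree greater than $k$ has
$B_k(X)=\p^{n+2}$.
\end{rem}

\end{document}
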